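\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem A}
\newtheorem*{mainthm2}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}_0}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}
\title[Strongly outer actions on the Razak-Jacelon algebra]{A direct proof of Nawata's uniqueness theorem for strongly outer actions on the Razak-Jacelon algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nawata proved that a group obtained from the trivial group by countable increasing unions and extensions by $\mathbb{Z}$ has only one strongly outer action on the Razak-Jacelon algebra $\W$, up to cocycle conjugacy. We give a direct proof, by classifying the homomorphisms between crossed products of $\W$ that preserve the trace and the grading. The step from a group to an extension by $\mathbb{Z}$ becomes a computation with cyclic shift matrices. We need no $KK$-theory, no C$^*$-algebraic Rohlin theorem, no central sequence C$^*$-algebras and no earlier classification of actions on $\W$.
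\end{abstract}
\maketitle

\section{Introduction}

The Razak-Jacelon algebra $\W$ of \cite{J} and \cite{Raz} is a simple stably projectionless C$^*$-algebra with a unique tracial state and trivial $K$-theory. Among stably finite C$^*$-algebras it plays the part of the Cuntz algebra $\mathcal{O}_2$, so one expects its symmetries to be rigid.

Following Szab\'o \cite{Sz1}, we write $\mathfrak{C}$ for the smallest class of countable discrete groups that contains the trivial group and is closed under isomorphisms, countable increasing unions and extensions by $\mathbb{Z}$. The last condition means that $N\rtimes\mathbb{Z}\in\mathfrak{C}$ whenever $N\in\mathfrak{C}$. Szab\'o proved that each group in $\mathfrak{C}$ has a unique strongly outer action on each strongly self-absorbing C$^*$-algebra, up to cocycle conjugacy. The counterpart for $\W$ is due to Nawata \cite{Na4}, and our purpose is to give a simpler proof of it.

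\begin{mainthm}
(Theorem \ref{thm:main}.) \ \\
For $\Gamma\in\mathfrak{C}$, every strongly outer action of $\Gamma$ on $\W$ is cocycle conjugate to the action $\mu^{\Gamma}\otimes\id_{\W}$ on $M_{2^\infty}\otimes\W$. Here $\mu^\Gamma$ denotes the Bernoulli shift on $\bigotimes_{\Gamma}M_{2^\infty}\cong M_{2^\infty}$.
\end{mainthm}

The proof in \cite{Na4} verifies the hypotheses of the characterization of $\mu^\Gamma\otimes\id_\W$ in \cite{Na3}. To do so it establishes a homotopy theorem, a Rohlin theorem and a cohomology vanishing theorem in fixed point algebras of Kirchberg's central sequence algebra, starting from the classification of normal elements in \cite{Na1}. It also identifies the crossed product with $\W$ by the classification of $KK$-contractible C$^*$-algebras (\cite{EGLN}, \cite{Na2}). More recently, Nawata \cite{Na5} classified aperiodic automorphisms of $\W$, and Gardella \cite{Ga} used equivariant $KK$-theory to classify strongly outer actions on unital classifiable C$^*$-algebras.

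We use none of these results. Call a homomorphism between crossed products \emph{graded} if it maps $\W\lambda_g$ into $\W\lambda_g$ for every group element $g$. A graded isomorphism gives a cocycle conjugacy, so Theorem A follows from Elliott's intertwining argument and the next theorem.

\begin{mainthm2}
(Theorem \ref{thm:classification}.) \ \\
Let $\alpha$ and $\beta$ be actions of $\Gamma\in\mathfrak{C}$ on $\W$, with $\alpha$ strongly outer. Then there is a trace preserving graded homomorphism from $\W\rtimes_\alpha\Gamma$ to $\W\rtimes_\beta\Gamma$. It is unique up to approximate unitary equivalence by unitaries in $\W^\sim$.
\end{mainthm2}

The proof turns on one property of $\alpha$, which we call property S: the identity map of the crossed product is approximately absorbed by some graded homomorphism $\Theta$, that is, $\id\oplus\Theta\approx 0\oplus\Theta$. Section \ref{sec:unique} shows that property S implies uniqueness, for any amenable group. Section \ref{sec:S} obtains property S for the trivial group by a pigeonhole argument, and for $N\rtimes\mathbb{Z}$ from uniqueness for $N$. Existence then follows formally from uniqueness by the same induction (Section \ref{sec:main}). The external inputs are listed in Section \ref{sec:quoted}. The only classification theorem for group actions or their cocycles among them is Ocneanu's first cohomology vanishing theorem for the injective II$_1$ factor.

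Several of the ideas are borrowed. The induction over $\mathfrak{C}$ is as in \cite{Sz1} and \cite{Na4}, and graded homomorphisms are a variant of Szab\'o's cocycle morphisms \cite{Sz3}. Comparing two maps first modulo the trace-kernel ideal is Schafhauser's strategy \cite{Sc}, used equivariantly in \cite{Ga}. Property S is modelled on the stable uniqueness theorems of \cite{DE} and \cite{GS}. Lemma \ref{lem:si} is a version of the property (SI) arguments of \cite{MS}, \cite{Sa}, \cite{Sz2} and \cite{Na3}. In Lemma \ref{lem:z}, the short path of unitaries is in the spirit of \cite{HR}, spreading it along a cycle comes from \cite{HO}, and the use of two consecutive cycle lengths comes from \cite{K2}. The point of our proof is that these last two devices can be applied to scalar matrices, so that no Rohlin towers have to be constructed in $\W$.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations and basic definitions}

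All groups are countable, discrete and amenable, and $\iota$ denotes the identity element. Homomorphisms of C$^*$-algebras are $*$-preserving. We extend them, under the same name, unitally to unitizations $A^\sim$ and entrywise to matrices.

Let $\tau$ be the tracial state of $\W$ and $\R=\pi_\tau(\W)''$. An action on $\W$ is \emph{strongly outer} if its extension to $\R$ is outer. Such an action is outer, and its restrictions to subgroups are strongly outer. Actions $\alpha$ and $\beta$ on $A$ and $B$ are \emph{cocycle conjugate} if $\chi\circ\alpha_g=\Ad(u_g)\circ\beta_g\circ\chi$ for an isomorphism $\chi\colon A\to B$ and unitaries $u_g\in M(B)$ with $u_{gh}=u_g\beta_g(u_h)$.

We view $A\rtimes_\alpha\Gamma$ inside $A^\sim\rtimes_\alpha\Gamma$, write $\lambda_g$ for the canonical unitaries, and write $E$ for the canonical expectation onto $A^\sim$. Elements of $\bigcup_gA\lambda_g$ are called \emph{homogeneous}. They span the algebraic crossed product, and by amenability any homomorphism from the latter to a C$^*$-algebra extends to $A\rtimes_\alpha\Gamma$. A homomorphism $\Phi\colon A\rtimes_\alpha\Gamma\to B\rtimes_\beta\Gamma$ is \emph{graded} if $\Phi(A\lambda_g)\subset B\lambda_g$ for all $g$. We identify $M_d(B\rtimes\Gamma)$ with $M_d(B)\rtimes\Gamma$.

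\subsection{Quoted results}\label{sec:quoted}

We need the following facts about $\W$; see \cite{J}, \cite{Raz} and \cite{Rob}. Part (2) is a special case of \cite[Theorem 1.0.1 and Proposition 6.2.3]{Rob}; see also \cite[Lemma 4.1]{J}.

\begin{pro}\label{pro:W}
(1) $\W$ is simple, separable, nuclear and non-unital, $\R$ is the injective II$_1$ factor, and $M_k(\W)\cong M_{2^\infty}\otimes\W\cong\W$ for all $k$. Moreover $\W$ has strict comparison: if positive matrices $a,b$ over $\W$ satisfy $d_\tau(a)<d_\tau(b)$, where $d_\tau(a)=\lim_n(\tau\otimes\mathrm{Tr})(a^{1/n})$, then $a$ is a limit of elements $y^*by$. \ \\
(2) For each $\theta\in(0,1]$ there is an endomorphism $\varphi_\theta$ of $\W$ with $\tau\circ\varphi_\theta=\theta\tau$. It is unique up to approximate unitary equivalence by unitaries in $\W^\sim$.
\end{pro}

The next three statements are general results specialized to $\W$. They are \cite[Proposition 2.2]{AAP}, \cite[Lemma 3.2]{K1} and \cite[Proposition 5.9]{KR}, respectively.

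\begin{pro}\label{pro:pure}
Let $\rho$ be a pure state on $\W$, extended to $\W^\sim$, and let $\varepsilon>0$ and $a_1,\dots,a_n\in\W$. \ \\
(1) There is $b\in\W_+$ of norm one with $\|ba_ib-\rho(a_i)b^2\|<\varepsilon$ for all $i$. \ \\
(2) Given $a\in\W_+$ and outer automorphisms $\sigma_1,\dots,\sigma_n$ of $\W$, there is $y\in\W_+$ of norm one with $\|yay\|\geq\|a\|-\varepsilon$ and $\|ya_i\sigma_i(y)\|\leq\varepsilon$ for all $i$. \ \\
(3) The identity map of $\W^\sim$ is a pointwise norm limit of maps given by finite sums $T_0(a)=\sum_{i,j}\rho(b_i^*ab_j)c_i^*c_j$ with $b_i,c_i\in\W^\sim$.
\end{pro}

In (3) we may take $b_i\in\W$, by multiplying $b_i$ on the right by an approximate unit. Finally, fix a free ultrafilter $\omega$ on $\mathbb{N}$, and let $\R^\omega$ be the tracial ultrapower.

\begin{pro}\label{pro:oc}
(\cite[Lemma 5.7 and Proposition 7.2]{Oc}.) Let $\gamma$ be an action of $\Gamma$ on $\R^\omega$ such that each $\gamma_g$ is induced by a sequence of automorphisms of $\R$. Suppose that $\gamma$ restricts to an outer action on $\R$. Then every unitary $\gamma$-cocycle in $\R^\omega\cap\R'$ has the form $z\gamma_g(z^*)$ for a unitary $z\in\R^\omega\cap\R'$.
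\end{pro}

In the language of \cite{Oc}, the action on $\R^\omega\cap\R'$ is semiliftable. It is strongly free because outer automorphisms of $\R$ are centrally non-trivial \cite[Theorem 3.2]{C}.

\subsection{Ultrapowers and two properties of actions}

Let $\W^\omega$ be the norm ultrapower, $\tau_\omega$ its limit trace, and $J=\{x\in\W^\omega\mid\tau_\omega(x^*x)=0\}$. Kaplansky's density theorem gives $\W^\omega/J=\R^\omega$. Any sequence of actions of $\Gamma$ on $\W$ induces an action $\beta$ on $\W^\omega$ that preserves $\tau_\omega$ and $J$. We call such a $\beta$ a \emph{limit action}. A graded homomorphism $\Phi$ from $\W\rtimes_\alpha\Gamma$ to $\W^\omega\rtimes_\beta\Gamma$ (or to a crossed product of $\W$) is \emph{trace preserving} if $\tau_\omega\circ\Phi=\tau$ on $\W$.

By the \emph{diagonal argument} we mean the $\varepsilon$-test \cite[Lemma A.1]{Kir}: countably many norm or trace conditions in $\W^\omega$ have an exact solution if every finite set of them has approximate solutions with a common bound. Relations in a crossed product will be tested on countably many homogeneous elements, where they become relations in $\W^\omega$. For example, an approximate unit of $J$ is one for the ideal $J\rtimes\Gamma$, so suitable convex combinations of it are quasicentral in $\W^\omega\rtimes\Gamma$. The diagonal argument therefore gives the following.

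\begin{lem}\label{lem:sigma}
For separable sets $X\subset J$ and $X'\subset\W^\omega\rtimes_\beta\Gamma$, there is a positive contraction $e\in J$ that commutes with $X'$ and satisfies $ex=xe=x$ for $x\in X$.
\end{lem}

Let $\alpha$ be an action on $\W$ and $C=\W\rtimes_\alpha\Gamma$. Let $\Theta$ and $\Theta'$ be graded homomorphisms from $C$ to matrix algebras over $C$. We write $\Theta\approx_{F,\varepsilon}\Theta'$ if, after zero summands are added to both, some unitary matrix $w$ over $\W^\sim$ satisfies $\|w\Theta(x)w^*-\Theta'(x)\|<\varepsilon$ for all $x\in F$.

\begin{Def}
(1) The action $\alpha$ has \emph{property U} if, for every limit action $\beta$, any two trace preserving graded homomorphisms $C\to\W^\omega\rtimes_\beta\Gamma$ are conjugate by a unitary in $(\W^\omega)^\sim$. \ \\
(2) The action $\alpha$ has \emph{property S} if, for every finite $F\subset C$ and $\varepsilon>0$, there are $d\in\mathbb{N}$ and a graded homomorphism $\Theta\colon C\to M_d(C)$ with $\id_C\oplus\Theta\approx_{F,\varepsilon}\Theta$.
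\end{Def}

Unitaries in $(\W^\omega)^\sim$ lift to sequences of unitaries in $\W^\sim$. Hence property U implies that trace preserving graded homomorphisms from $C$ to a given crossed product of $\W$ are approximately unitarily equivalent by unitaries in $\W^\sim$.

\section{Uniqueness type theorem}\label{sec:unique}

In this section we prove that property S implies property U. Throughout, $\alpha$ is a strongly outer action of $\Gamma$ on $\W$, $C=\W\rtimes_\alpha\Gamma$, $\beta$ is a limit action, and $\Phi,\Psi\colon C\to\W^\omega\rtimes_\beta\Gamma$ are trace preserving graded homomorphisms.

\begin{lem}\label{lem:vn}
After conjugating $\Phi$ by a unitary in $(\W^\omega)^\sim$, we have $(\Phi-\Psi)(\W\lambda_g)\subset J\lambda_g$ for all $g\in\Gamma$.
\end{lem}
\begin{proof}
Let $\Phi_g(a)\in\R^\omega$ be the image of $\Phi(a\lambda_g)\lambda_g^*$, and define $\Psi_g(a)$ likewise. Unitaries in $\R^\omega$ are exponentials, so they lift to unitaries in $(\W^\omega)^\sim$ and we may work in $\R^\omega$.

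The maps $\Phi_\iota$ and $\Psi_\iota$ extend to unital embeddings of $\R$ in $\R^\omega$. All such embeddings are unitarily conjugate by hyperfiniteness, so we may assume that both are the inclusion. Then $\Phi_g(a)\Phi_g(a)^*=aa^*$, and $\Phi_g$ is isometric for the $2$-norm. As $h$ runs through an approximate unit of $\W$, the elements $\Phi_g(h)$ therefore converge in $2$-norm to a unitary $u_g$, and $\Phi_g(a)=au_g$. Multiplicativity of $\Phi$ reads $au_g\beta_g(bu_h)=a\alpha_g(b)u_{gh}$ for $a,b\in\W$. Thus $u$ is a $\beta$-cocycle, and $\gamma_g=\Ad(u_g)\circ\beta_g$ extends $\alpha_g$. In the same way $\Psi$ yields a cocycle $v$.

Now $v_gu_g^*$ is a $\gamma$-cocycle in $\R^\omega\cap\R'$. Proposition \ref{pro:oc} gives a unitary $z$ in this algebra with $v_g=zu_g\beta_g(z^*)$. Hence $z\Phi_g(a)\beta_g(z^*)=\Psi_g(a)$, as required.
\end{proof}

The next lemma says that $\Phi$ contains a tracially negligible copy of any graded homomorphism.

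\begin{lem}\label{lem:si}
Let $\Xi\colon C\to M_d(\W^\omega\rtimes_\beta\Gamma)$ be a graded homomorphism. Let $f\in J$ be a positive contraction that commutes with $\Phi(C)$ and with the entries of $\Xi(C)$. Then there is a row $s\in M_{1,d}(\W^\omega)$ such that
$$
fs=0,\qquad s^*s=f^21_d,\qquad \Phi(x)s=s\,\Xi(x)\quad(x\in C).
$$
\end{lem}
\begin{proof}
Fix a pure state $\rho$ on $\W$. We first find $q\in M_{1,d}(\W^\omega)$ with
\begin{equation}\label{eq:q}
fq=0,\qquad q^*\Phi(x)q=\rho(E(x))f^21_d\quad(x\in C^\sim).
\end{equation}
Let $F\subset C$ be a finite set of homogeneous elements and $0<\varepsilon<1/2$. Apply Proposition \ref{pro:pure}(1) to $F\cap\W$ to get $b$. Then apply Proposition \ref{pro:pure}(2) to $b^2$ and to the pairs $(ba\alpha_g(b),\alpha_g)$, for $a\lambda_g\in F$ with $g\neq\iota$, to get $y$. The element $z=by/\|by\|$ satisfies
$$
\|z^*xz-\rho(E(x))z^*z\|\leq2\varepsilon\quad(x\in F).
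$$

Put $p=(1-f)\Phi(z^*z)$, and lift $p$ and $f$ to positive contractions $(p_n)_n$ and $(f_n)_n$. For $0<\delta<1$ we have
\begin{gather*}
\lim_{n\to\omega}d_\tau((f_n^2-\delta)_+)\leq\tau_\omega(f^2)/\delta=0,\\
\lim_{n\to\omega}d_\tau((p_n-1+\delta)_+)\geq\tau((z^*z-1+\delta)_+)>0.
\end{gather*}
For $\omega$-almost all $n$, strict comparison thus gives a row $r_n=(p_n-1+\delta)_+^{1/2}y_n$ with $\|r_n^*r_n-f_n^21_d\|<2\delta$. Note that $\|p_nr_n-r_n\|\leq\delta\|r_n\|$. By the diagonal argument there is a row $r$ over $\W^\omega$ with $r^*r=f^21_d$ and $pr=r$. Since $p\leq1-f$ and $p\leq\Phi(z^*z)$, we get $fr=0$ and $\Phi(z^*z)r=r$. So $q=\Phi(z)r$ satisfies $fq=0$, and it satisfies the second relation in \eqref{eq:q} within $2\varepsilon$ on $F\cup\{1\}$. The diagonal argument now gives \eqref{eq:q}.

Next take a finite set $K\subset\Gamma$ containing $\iota$, a positive contraction $h\in\W$, and a map $T_0$ as in Proposition \ref{pro:pure}(3) with $b_i\in\W$. Put $h_g=|K|^{-1/2}h$ for $g\in K\setminus\{\iota\}$, and $h_\iota=(1-\sum_{g\neq\iota}h_g^2)^{1/2}\in\W^\sim$. Define
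$$
s=\sum_{g\in K}\sum_i\Phi(\lambda_gb_i)\,q\,\Xi(c_i\lambda_g^*h_g).
$$
Because $\Phi$ and $\Xi$ are graded, $s\in M_{1,d}(\W^\omega)$. By \eqref{eq:q} we have $fs=0$ and $s^*\Phi(x)s=f^2\Xi(T(x))$ for $x\in C^\sim$, where
$$
T(x)=\sum_{g,g'\in K}h_g\lambda_g\,T_0(E(\lambda_g^*x\lambda_{g'}))\,\lambda_{g'}^*h_{g'}.
$$
Let $T_0$ tend to the identity, and then let $h$ run through an approximate unit. Then $T(1)\to\sum_gh_g^2=1$, and for $a\in\W$ and $k\in\Gamma$,
$$
T(a\lambda_k)\longrightarrow\sum_{g\in K\cap kK}h_g\,a\lambda_k\,h_{k^{-1}g}\longrightarrow\frac{|K\cap kK|}{|K|}\,a\lambda_k .
$$
Using F{\o}lner sets $K$ and the diagonal argument, we obtain a row $s$ with $fs=0$ and $s^*\Phi(x)s=f^2\Xi(x)$ for all $x\in C^\sim$. Expanding $(\Phi(x)s-s\Xi(x))^*(\Phi(x)s-s\Xi(x))$ by this identity gives $0$.
\end{proof}

\begin{thm}\label{thm:unique}
A strongly outer action on $\W$ with property S has property U.
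\end{thm}
\begin{proof}
We may assume that $\Phi$ and $\Psi$ are as in Lemma \ref{lem:vn}. Put $\Delta=\Phi-\Psi$. By the diagonal argument it suffices to conjugate $\Phi$ to $\Psi$ within $2\varepsilon$ on a given finite set $F\subset C$. Property S provides $\Theta\colon C\to M_d(C)$, which includes any added zero summands, and a unitary $w\in M_{1+d}(\W^\sim)$ with
$$
\|w(x\oplus\Theta(x))w^*-0\oplus\Theta(x)\|<\varepsilon\quad(x\in F).
$$

By Lemma \ref{lem:sigma} there is a positive contraction $e\in J$ that commutes with $\Phi(C)$ and $\Psi(C)$ and satisfies $e\Delta(x)=\Delta(x)$ for all $x\in C$. The unitary
$$
R=\begin{pmatrix}\sqrt{1-e}\,1_d&\sqrt{e}\,1_d\\-\sqrt{e}\,1_d&\sqrt{1-e}\,1_d\end{pmatrix}\in1+M_{2d}(J)
$$
commutes with $\Psi\Theta\oplus\Psi\Theta$ and conjugates $\Delta\Theta\oplus0$ to $0\oplus\Delta\Theta$. So it conjugates $\Xi:=\Phi\Theta\oplus\Psi\Theta$ to $\Psi\Theta\oplus\Phi\Theta$. Consider the successive conjugations
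\begin{align*}
\Phi\oplus\Phi\Theta\oplus\Psi\Theta
&\xrightarrow{\ \Phi(w)\oplus1_d\ }0\oplus\Phi\Theta\oplus\Psi\Theta
\xrightarrow{\ 1\oplus R\ }0\oplus\Psi\Theta\oplus\Phi\Theta\\
&\xrightarrow{\ \Psi(w)^*\oplus1_d\ }\Psi\oplus\Psi\Theta\oplus\Phi\Theta
\xrightarrow{\ 1\oplus R^*\ }\Psi\oplus\Phi\Theta\oplus\Psi\Theta .
\end{align*}
The first and third hold within $\varepsilon$ on $F$, and the other two are exact. The product $V$ of the four unitaries therefore satisfies
\begin{equation}\label{eq:V}
\|V(\Phi\oplus\Xi)(x)-(\Psi\oplus\Xi)(x)V\|<2\varepsilon\quad(x\in F).
\end{equation}
Modulo $J$ we have $R=1$ and $\Phi(w)=\Psi(w)$. Hence $V\in1+M_{1+2d}(J)$.

It remains to remove $\Xi$. By Lemma \ref{lem:sigma}, choose a positive contraction $f\in J$ that commutes with $\Phi(C)$ and $\Psi(C)$ and acts as a unit on $e$ and on the entries of $V-1$. Take $s\in M_{1,2d}(\W^\omega)$ from Lemma \ref{lem:si}, and form the row $Y=(f,\ s)$. Since $\Delta(x)s=\Delta(x)fs=0$, we have
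$$
Y^*Y=f^21_{1+2d},\qquad\Phi(x)Y=Y(\Phi\oplus\Xi)(x),\qquad\Psi(x)Y=Y(\Psi\oplus\Xi)(x).
$$
The first relation shows that $v=1+Y(V-1)Y^*$ is a unitary in $(\W^\omega)^\sim$. The other two, together with $\Delta(x)=Y(\Delta(x)\oplus0)Y^*$, give
$$
v\Phi(x)-\Psi(x)v=Y\bigl(V(\Phi\oplus\Xi)(x)-(\Psi\oplus\Xi)(x)V\bigr)Y^*.
$$
By \eqref{eq:V}, this has norm less than $2\varepsilon$ for $x\in F$.
\end{proof}

\section{Property S}\label{sec:S}

In this section we verify property S for the trivial group and for extensions by $\mathbb{Z}$.

\begin{lem}\label{lem:trivial}
The action of the trivial group on $\W$ has property S.
\end{lem}
\begin{proof}
Let $F\subset\W$ be finite and $\varepsilon>0$. Since $\W$ is separable and $(0,1]$ is uncountable, there are $\theta<\theta'$ such that $\varphi_\theta$ and $\varphi_{\theta'}$ agree within $\varepsilon/2$ on $F$. Choose $k\in\mathbb{N}$ and $\kappa\in(0,1]$ with $k\kappa(\theta'-\theta)=1$. Put $\Theta=(\varphi_\kappa\varphi_\theta)^{\oplus k}$ and $\Theta'=(\varphi_\kappa\varphi_{\theta'})^{\oplus k}$. These agree within $\varepsilon/2$ on $F$. Since $1+k\kappa\theta=k\kappa\theta'$, the maps $\id\oplus\Theta$ and $0\oplus\Theta'$ into $M_{1+k}(\W)\cong\W$ induce the same trace. They are approximately unitarily equivalent by Proposition \ref{pro:W}(2), so $\id\oplus\Theta\approx_{F,\varepsilon}\Theta$.
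\end{proof}

\begin{lem}\label{lem:z}
Let $\alpha$ be an action of $\Gamma=N\rtimes\mathbb{Z}$ on $\W$. If $\alpha|_N$ has property U, then $\alpha$ has property S.
\end{lem}
\begin{proof}
Put $D=\W\rtimes N\subset C=\W\rtimes\Gamma$. Let $\zeta=\lambda_{(\iota,1)}$, and let $\sigma=\Ad(\zeta)$ act entrywise on matrices. Write $p_k=0\oplus1_{k-1}\in M_k(\mathbb{C})$. The actions $\alpha|_N\otimes\id$ on $M_k(\W)\cong\W$, $k\in\mathbb{N}$, define a limit action. Both $x\mapsto(x\otimes1_k)_k$ and $x\mapsto(x\otimes p_k)_k$ are trace preserving, because $(k-1)/k\to1$. So property U shows that for every finite $G\subset D$ and $\eta>0$ there are $k$ and a unitary $w\in M_k(\W^\sim)$ with
\begin{equation}\label{eq:w}
\|w(x\otimes1_k)w^*-x\otimes p_k\|<\eta\quad(x\in G).
\end{equation}

\emph{Step 1: a short path.} Given $m\in\mathbb{N}$ and a finite set $G\subset D$, we find projections $Q\leq P$ in some $M_n(\mathbb{C})$, with $P-Q$ of rank one, and a $4\pi$-Lipschitz path of unitaries $(w_t)_{t\in[0,1]}$ in $M_n(\W^\sim)$ such that
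\begin{equation}\label{eq:path}
\|\sigma^m(w_1)-w_0\|<\frac1m,\qquad\|w_t(x\otimes P)w_t^*-x\otimes Q\|<\frac1m\quad(x\in G).
\end{equation}

Let $\eta=1/(7m)$, and take $w\in M_k(\W^\sim)$ satisfying \eqref{eq:w} on $G\cup\sigma^m(G)$. Then the unitary $u=w^*\sigma^{-m}(w)$ lies in $1+M_k(\W)$ and commutes with $G\otimes1_k$ within $2\eta$. Next take $v\in M_l(\W^\sim)$ satisfying \eqref{eq:w}, with tolerance $\eta/k^2$, on $G$ and on the entries of $u-1$. Regard $v$ and $p_l$ as elements of $M_k\otimes M_l(\W^\sim)$. The unitary $u'=1+(u-1)\otimes p_l$ then satisfies $\|v(u\otimes1_l)v^*-u'\|<\eta$. In $2\times2$ matrices over this algebra, put
$$
P=\begin{pmatrix}1&0\\0&p_l\end{pmatrix},\quad
y=\begin{pmatrix}1&0\\0&u'\end{pmatrix},\quad
a=\begin{pmatrix}0&v^*\\v&0\end{pmatrix},\quad
b=\begin{pmatrix}1-p_l&p_l\\p_l&1-p_l\end{pmatrix}.
$$
The unitaries $y$, $a$ and $b$ commute with $G\otimes P$ within $2\eta$, within $\eta$ and exactly, respectively. Both $a$ and $b$ are self-adjoint. The $\pi$-Lipschitz path of unitaries $a_t=\frac12(1+a)+\frac12e^{\pi it}(1-a)$ joins $1$ to $a$ and commutes with $G\otimes P$ within $\eta$. Define $b_t$ likewise. Then
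$$
u_t=a_tya_t^*\,b_ty^*b_t^*
$$
is a $4\pi$-Lipschitz path starting at $1$, and it commutes with $G\otimes P$ within $6\eta$.

For $c\in M_k(\W^\sim)$ write $\hat c=(c\otimes(1-p_l)+1\otimes p_l)\oplus1$. We have $byb=u'\oplus1$, and $aya$ is within $\eta$ of $(u\otimes1_l)\oplus1$. Hence $\|u_1-\hat u\|<\eta$. Put $w_t=\hat wu_t$ and $Q=\hat p_kP$. Since $wu=\sigma^{-m}(w)$, the unitary $w_1$ is within $\eta$ of $\sigma^{-m}(w_0)$. Also $\hat w$ conjugates $x\otimes P$ to $x\otimes Q$ within $\eta$ for $x\in G$. This proves \eqref{eq:path}.

\emph{Step 2: cyclic shifts.} The set $D\cup D\zeta$ generates $C$. So it suffices to check property S for $F=F_0\cup F_0\zeta$, where $F_0\subset D$ is a finite set of contractions. Let $Z_m\in M_m(\mathbb{C})$ be the cyclic shift, sending the $j$th basis vector to the $(j+1)$st. Define a graded homomorphism $\Theta_m\colon C\to M_m(C)$ by
$$
\Theta_m(x\zeta^j)=x\zeta^j\otimes Z_m^j\quad(x\in D,\ j\in\mathbb{Z}).
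$$
Apply Step 1 to $G=\bigcup_{j=0}^{m-1}\sigma^{-j}(F_0)$, and put
$$
W=\bigoplus_{j=0}^{m-1}\sigma^j(w_{j/m}).
$$
By \eqref{eq:path}, $W$ conjugates $x\otimes P\otimes1_m$ to $x\otimes Q\otimes1_m$ within $1/m$ for $x\in F_0$. Conjugation by $\zeta\otimes1_n\otimes Z_m$ applies $\sigma$ to the blocks of $W$ and shifts them cyclically. By the Lipschitz bound and the first inequality in \eqref{eq:path}, it moves $W$ by at most $(4\pi+1)/m$. Since $4\pi+2<15$, we obtain, with $r$ the rank of $Q$,
$$
\Theta_m^{\oplus(r+1)}\approx_{F,15/m}\Theta_m^{\oplus r}.
$$
The same argument gives $r'$ with $\Theta_{m+1}^{\oplus(r'+1)}\approx_{F,15/m}\Theta_{m+1}^{\oplus r'}$.

The eigenvalues of $1\oplus Z_m$ and $Z_{m+1}$ can be paired within $2\pi/m$: match $1$ with $1$, and $e^{2\pi ij/m}$ with $e^{2\pi ij/(m+1)}$ for $1\leq j\leq m$. Hence $\id\oplus\Theta_m\approx_{F,7/m}\Theta_{m+1}$. For $\Theta=\Theta_m^{\oplus(r+1)}\oplus\Theta_{m+1}^{\oplus r'}$ it follows that
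$$
\id\oplus\Theta\ \approx_{F,7/m}\ \Theta_m^{\oplus r}\oplus\Theta_{m+1}^{\oplus(r'+1)}\ \approx_{F,15/m}\ \Theta .
$$
As $m$ is arbitrary, $\alpha$ has property S.
\end{proof}

\section{Main theorem}\label{sec:main}

We begin with the usual one-sided intertwining argument (compare \cite{G} and \cite{Sz3}).

\begin{lem}\label{lem:limit}
Let $\alpha$ and $\beta$ be actions of $\Gamma$ on $\W$, where $\alpha$ has property U. Let $\phi_n$ be linear maps from the algebraic crossed product of $\alpha$ to $\W\rtimes_\beta\Gamma$ that preserve $\tau$ on $\W$ and send each $\W\lambda_g$ contractively into $\W\lambda_g$. Suppose that
$$
\|\phi_n(xy)-\phi_n(x)\phi_n(y)\|\to0\quad\text{and}\quad\|\phi_n(x^*)-\phi_n(x)^*\|\to0
$$
for all $x,y$. Then there is a trace preserving graded homomorphism $\W\rtimes_\alpha\Gamma\to\W\rtimes_\beta\Gamma$.
\end{lem}
\begin{proof}
Each sequence $(\phi_{k_n})_n$ with $k_n\to\infty$ defines a trace preserving graded homomorphism into $\W^\omega\rtimes_\beta\Gamma$. Let $F$ be a finite set of homogeneous elements and $\varepsilon>0$. For all large $k$ and $l$, the maps $\phi_k$ and $\phi_l$ are conjugate within $\varepsilon$ on $F$ by a unitary in $\W^\sim$, since otherwise two such sequences would contradict property U. Use this with summable tolerances and with increasing sets $F$ whose union is dense in each $\W\lambda_g$. After passing to a subsequence and conjugating by unitaries in $\W^\sim$, the maps $\phi_n$ converge pointwise. The limit extends to the required homomorphism.
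\end{proof}

\begin{thm}\label{thm:classification}
Let $\alpha$ be a strongly outer action of $\Gamma\in\mathfrak{C}$ on $\W$. Then $\alpha$ has property U, and for every action $\beta$ of $\Gamma$ on $\W$ there is a trace preserving graded homomorphism $\W\rtimes_\alpha\Gamma\to\W\rtimes_\beta\Gamma$.
\end{thm}
\begin{proof}
Consider the class of amenable groups for which the statement holds for all $\alpha$ and $\beta$. It is closed under isomorphisms. It contains the trivial group, by Lemma \ref{lem:trivial}, Theorem \ref{thm:unique} and the existence of $\id_\W$.

Let $\Gamma$ be an increasing union of groups $\Gamma_n$ in the class. Property U for all $\alpha|_{\Gamma_n}$ gives property U for $\alpha$ by the diagonal argument. Take a trace preserving graded homomorphism $\phi_n\colon\W\rtimes_\alpha\Gamma_n\to\W\rtimes_\beta\Gamma_n$, and extend it by zero on $\W\lambda_g$ for $g\notin\Gamma_n$. Then Lemma \ref{lem:limit} applies.

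Let $\Gamma=N\rtimes\mathbb{Z}$ with $N$ in the class. Then $\alpha$ has property U by Lemma \ref{lem:z} and Theorem \ref{thm:unique}. Take a trace preserving graded homomorphism $\phi\colon\W\rtimes_\alpha N\to\W\rtimes_\beta N$, and write $\zeta=\lambda_{(\iota,1)}$ in both crossed products by $\Gamma$. The map $\Ad(\zeta)\circ\phi\circ\Ad(\zeta^*)$ is also graded and trace preserving. By property U for $\alpha|_N$, there are unitaries $u_n\in\W^\sim$ with $\Ad(u_n\zeta)(\phi(x))\to\phi(\zeta x\zeta^*)$ for all $x\in\W\rtimes_\alpha N$. So Lemma \ref{lem:limit} applies to the maps $\phi_n(x\zeta^j)=\phi(x)(u_n\zeta)^j$.

The class therefore contains $\mathfrak{C}$.
\end{proof}

\begin{thm}\label{thm:main}
For $\Gamma\in\mathfrak{C}$, every strongly outer action $\alpha$ of $\Gamma$ on $\W$ is cocycle conjugate to $\mu^\Gamma\otimes\id_\W$.
\end{thm}
\begin{proof}
Identify $M_{2^\infty}\otimes\W$ with $\W$ and put $\beta=\mu^\Gamma\otimes\id_\W$. This action is strongly outer, because the Bernoulli shift on $\overline{\bigotimes}_\Gamma\R$ is outer. Theorem \ref{thm:classification} gives trace preserving graded homomorphisms in both directions between $\W\rtimes_\alpha\Gamma$ and $\W\rtimes_\beta\Gamma$. By property U, both compositions are approximately unitarily equivalent to the identity maps by unitaries in $\W^\sim$.

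Elliott's intertwining argument \cite[Section 2.3]{Ror} now produces mutually inverse isomorphisms $\chi\colon\W\rtimes_\alpha\Gamma\to\W\rtimes_\beta\Gamma$ and $\chi^{-1}$. They are pointwise limits of conjugates of the two homomorphisms by unitaries in $\W^\sim$, so both are graded. Thus $\chi$ restricts to an automorphism of $\W$. Extend $\chi$ to the multiplier algebras and put $u_g=\chi(\lambda_g)\lambda_g^*$. This unitary multiplies $\W$ into itself on both sides, so $u_g\in M(\W)$. From the definition, $u_{gh}=u_g\beta_g(u_h)$ and $\chi\circ\alpha_g=\Ad(u_g)\circ\beta_g\circ\chi$ on $\W$.
\end{proof}

\begin{cor}
Any two strongly outer actions on $\W$ of a given group in $\mathfrak{C}$ are cocycle conjugate.
\end{cor}

\begin{thebibliography}{99}

\bibitem{AAP} C. A. Akemann, J. Anderson and G. K. Pedersen, \textit{Excising states of C$^*$-algebras}, Canad. J. Math. \textbf{38} (1986), 1239--1260.

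\bibitem{C} A. Connes, \textit{Periodic automorphisms of the hyperfinite factor of type II$_1$}, Acta Sci. Math. (Szeged) \textbf{39} (1977), 39--66.

\bibitem{DE} M. Dadarlat and S. Eilers, \textit{On the classification of nuclear C$^*$-algebras}, Proc. London Math. Soc. \textbf{85} (2002), 168--210.

\bibitem{EGLN} G. A. Elliott, G. Gong, H. Lin and Z. Niu, \textit{The classification of simple separable $KK$-contractible C$^*$-algebras with finite nuclear dimension}, arXiv:1712.09463.

\bibitem{G} J. Gabe, \textit{A new proof of Kirchberg's $\mathcal{O}_2$-stable classification}, J. Reine Angew. Math. \textbf{761} (2020), 247--289.

\bibitem{GS} J. Gabe and G. Szab\'o, \textit{The stable uniqueness theorem for equivariant Kasparov theory}, arXiv:2202.09809.

\bibitem{Ga} E. Gardella, \textit{A classification theorem for amenable, strongly outer actions}, arXiv:2612.11494.

\bibitem{HR} U. Haagerup and M. R{\o}rdam, \textit{Perturbations of the rotation C$^*$-algebras and of the Heisenberg commutation relation}, Duke Math. J. \textbf{77} (1995), 627--656.

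\bibitem{HO} R. H. Herman and A. Ocneanu, \textit{Stability for integer actions on UHF C$^*$-algebras}, J. Funct. Anal. \textbf{59} (1984), 132--144.

\bibitem{J} B. Jacelon, \textit{A simple, monotracial, stably projectionless C$^*$-algebra}, J. London Math. Soc. \textbf{87} (2013), 365--383.

\bibitem{Kir} E. Kirchberg, \textit{Central sequences in C$^*$-algebras and strongly purely infinite algebras}, Abel Symp. \textbf{1}, Springer, 2006, 175--231.

\bibitem{KR} E. Kirchberg and M. R{\o}rdam, \textit{Central sequence C$^*$-algebras and tensorial absorption of the Jiang-Su algebra}, J. Reine Angew. Math. \textbf{695} (2014), 175--214.

\bibitem{K1} A. Kishimoto, \textit{Outer automorphisms and reduced crossed products of simple C$^*$-algebras}, Comm. Math. Phys. \textbf{81} (1981), 429--435.

\bibitem{K2} A. Kishimoto, \textit{The Rohlin property for automorphisms of UHF algebras}, J. Reine Angew. Math. \textbf{465} (1995), 183--196.

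\bibitem{MS} H. Matui and Y. Sato, \textit{Strict comparison and $\mathcal{Z}$-absorption of nuclear C$^*$-algebras}, Acta Math. \textbf{209} (2012), 179--196.

\bibitem{Na1} N. Nawata, \textit{Trace scaling automorphisms of the stabilized Razak-Jacelon algebra}, arXiv:1704.02414.

\bibitem{Na2} N. Nawata, \textit{A characterization of the Razak-Jacelon algebra}, arXiv:2008.10235.

\bibitem{Na3} N. Nawata, \textit{Equivariant Kirchberg-Phillips type absorption for the Razak-Jacelon algebra}, arXiv:2109.13151.

\bibitem{Na4} N. Nawata, \textit{Strongly outer actions of certain torsion-free amenable groups on the Razak-Jacelon algebra}, arXiv:2309.00934.

\bibitem{Na5} N. Nawata, \textit{Aperiodic automorphisms of the Razak-Jacelon algebra}, arXiv:2610.17543.

\bibitem{Oc} A. Ocneanu, \textit{Actions of discrete amenable groups on von Neumann algebras}, Lecture Notes in Math. \textbf{1138}, Springer, 1985.

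\bibitem{Raz} S. Razak, \textit{On the classification of simple stably projectionless C$^*$-algebras}, Canad. J. Math. \textbf{54} (2002), 138--224.

\bibitem{Rob} L. Robert, \textit{Classification of inductive limits of 1-dimensional NCCW complexes}, Adv. Math. \textbf{231} (2012), 2802--2836.

\bibitem{Ror} M. R{\o}rdam, \textit{Classification of nuclear, simple C$^*$-algebras}, Encyclopaedia Math. Sci. \textbf{126}, Springer, 2002, 1--145.

\bibitem{Sa} Y. Sato, \textit{Actions of amenable groups and crossed products of $\mathcal{Z}$-absorbing C$^*$-algebras}, arXiv:1612.08529.

\bibitem{Sc} C. Schafhauser, \textit{Subalgebras of simple AF-algebras}, Ann. of Math. \textbf{192} (2020), 309--352.

\bibitem{Sz1} G. Szab\'o, \textit{Actions of certain torsion-free elementary amenable groups on strongly self-absorbing C$^*$-algebras}, Comm. Math. Phys. \textbf{371} (2019), 267--284.

\bibitem{Sz2} G. Szab\'o, \textit{Equivariant property (SI) revisited}, Anal. PDE \textbf{14} (2021), 1199--1232.

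\bibitem{Sz3} G. Szab\'o, \textit{On a categorical framework for classifying C$^*$-dynamics up to cocycle conjugacy}, J. Funct. Anal. \textbf{280} (2021), 108927.

\end{thebibliography}
\end{document}
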